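\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\LX}{\Delta_{\omega,X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinking K\"ahler-Ricci solitons without completeness]{Rigidity of shrinking K\"ahler-Ricci solitons without completeness}
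\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a shrinking gradient K\"ahler-Ricci soliton on $\C^n$ with the Euler field as its soliton vector field is flat, without assuming that the metric is complete. This solves the Bernstein problem for entire self-shrinking solutions of the K\"ahler-Ricci flow, studied by Chau-Chen-Yuan and Drugan-Lu-Yuan, for gradient solitons in every dimension. We also solve it for convex solutions, and for solutions that tend to infinity and have subexponential gradient. For arbitrary non-gradient solutions it remains open. The method extends to Fano cones, and shows that completeness is automatic for the Feldman-Ilmanen-Knopf shrinkers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a real holomorphic vector field on a complex manifold. A K\"ahler metric $g$, with K\"ahler form $\omega$ and Ricci form $\rho_\omega$, is a \emph{shrinking K\"ahler-Ricci soliton} with \emph{soliton vector field} $X$ if
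\begin{equation}\label{soliton}
\rho_\omega+\tfrac12\Lie_X\omega=\omega .
\end{equation}
It is \emph{gradient} if $X=\nabla^g f$ for a real-valued function $f$, the \emph{soliton potential}. In this article, completeness of $g$ is \emph{not} part of the definition.

Complete shrinking gradient K\"ahler-Ricci solitons are now known to be determined by the underlying complex manifold. Conlon-Deruelle \cite{CD} proved this on resolutions of K\"ahler cones, building on \cite{CDS,Esp}; see also \cite{LZ}. The general case is due to Esparza-Zhang \cite{EZ}. Completeness is the source of the basic facts behind this theory, namely that the scalar curvature is nonnegative \cite{Chen,Zhang} and that $f$ is proper \cite{CZ}.

An older problem asks for rigidity with no such hypothesis. Let $X=x\cdot D$ be the Euler field on $\C^n=\R^{2n}$, and let $u$ be a smooth strictly plurisubharmonic solution of
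\begin{equation}\label{entire}
\log\det(u_{j\bar k})=\tfrac12\,x\cdot Du-u\qquad\text{on $\C^n$.}
\end{equation}
We call $u$ an \emph{entire self-shrinking solution}. The metric $\omega=\ddb u$ solves \eqref{soliton}, but a priori it is neither complete nor gradient.

\begin{question}\label{question}
Is every entire self-shrinking solution a quadratic polynomial?
\end{question}

Chau-Chen-Yuan \cite{CCY} gave a positive answer under a lower bound of order $|x|^{-2}$ on the complex Hessian. Drugan-Lu-Yuan \cite{DLY} gave one when $\omega$ is complete. Without extra hypotheses, the answer is positive for $n=1$ by Wang \cite{Wang}, and for the real Monge-Amp\`ere analogue of \eqref{entire} by Ding-Xin \cite{DX}. To our knowledge, the question has been open for $n\geq2$ even when $\omega$ is a gradient soliton.

\subsection{Main results}
Our first result answers Question \ref{question} for gradient solitons, and for two classes of solutions with no symmetry. In no case do we assume completeness, a curvature bound, or a bound on the complex Hessian.

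\begin{mtheorem}[Rigidity of entire solutions]\label{thmA}
Let $u$ be an entire self-shrinking solution on $\C^n$. Then $u$ is a quadratic polynomial if any one of the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The soliton $\omega=\ddb u$ is gradient; equivalently, $\omega$ is invariant under $z\mapsto e^{i\theta}z$.
\item $u$ is convex.
\item $u\to+\infty$ and $\log(1+|Du|)=o(u)$ as $|x|\to\infty$.
\end{enumerate}
\end{mtheorem}

\noindent Parts (a) and (b) involve no condition at infinity. Applied to functions of $\operatorname{Re}z$, part (b) recovers the theorem of Ding-Xin. Part (c) applies, for instance, if $u/\log|x|\to+\infty$ and $Du$ has polynomial growth. Adding a pluriharmonic quadratic form to $u$ preserves \eqref{entire}, so (b) and (c) need only hold after such a change. We do not answer Question \ref{question} for solutions outside these three classes.

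Part (a) is a special case of a result on arbitrary Fano cones. The terminology is explained in Section \ref{sec-cones}.

\begin{mtheorem}[Shrinkers on Fano cones]\label{thmB}
Let $(Y,X)$ be a Fano cone of dimension $n$ with log discrepancy $A$, and let $\omega$ be a shrinker on $(Y,X)$ with soliton potential $f$. Assume that $Y$ is smooth away from its apex, or that $f$ is proper. Then:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $A\leq n$.
\item If $A=n$, then $\omega$ is a Ricci-flat K\"ahler cone metric with radial vector field $X$.
\item If $f$ is proper, then $A=n$.
\end{enumerate}
\end{mtheorem}

\noindent Incomplete solitons with $A<n$ do exist; see Remark \ref{football}. Sun-Zhang conjectured that a shrinker on a Fano cone is a Ricci-flat cone \cite[Conjecture 6.3]{SZ}. Parts (b) and (c) confirm this for shrinkers in the sense of Definition \ref{def-shrinker} with proper potential. Xu-Zhang proved the conjecture for complete shrinkers on smooth cones \cite{XZ1}, and they study singular shrinkers on Fano cones in \cite{XZ2}. The case of proper $f$ may overlap with the latter work. Our main point is that (a) and (b) hold without properness.

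We next consider non-flat solitons. Let $B$ be a Fano manifold of dimension $n-1\geq1$, and let $L\to B$ be a line bundle with $-K_B\sim_{\mathbb Q}pL$ for some rational $p>1$. Let $M$ be the total space of $L^{-1}$, and let $X_0$ be the Euler field of its fibres. Define $\lambda_*>0$ as the unique zero of
\[
I(\lambda):=\int_{p-1}^\infty(a-p)\,a^{n-1}e^{-\lambda a}\,da .
\]

\begin{mtheorem}[Automatic completeness]\label{thmC}
Let $\omega$ be a shrinking gradient K\"ahler-Ricci soliton on $M$ with soliton vector field $\lambda X_0$, where $\lambda>0$. Then $\lambda\leq\lambda_*$, with equality if and only if $\omega$ is complete.
\end{mtheorem}

\noindent That $\lambda=\lambda_*$ in the complete case is the known principle of weighted volume minimisation \cite{TZ,CDS}. The new assertions are the inequality and the converse. By \cite[Corollary B]{CD}, a resolution of a K\"ahler cone carries at most one complete shrinking gradient K\"ahler-Ricci soliton up to biholomorphism. We therefore obtain:

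\begin{mcor}[Uniqueness without completeness]\label{corD}
Let $0<k<n$. Up to biholomorphism, the Feldman-Ilmanen-Knopf soliton \cite{FIK} is the only shrinking gradient K\"ahler-Ricci soliton on $\mathcal O(-k)\to\mathbb P^{n-1}$, complete or not, with its soliton vector field.
\end{mcor}

The proofs of Theorems \ref{thmA}(a), \ref{thmB} and \ref{thmC} are built on the idea of Conlon-Deruelle \cite{CD}. They write the soliton equation as a complex Monge-Amp\`ere equation for a potential of unknown growth and estimate it a posteriori. To do so, they bound moments with respect to the soliton's own measure $e^{-f}\omega^n$, and then apply an $L^2$-maximum principle to quantities such as the logarithm of the volume ratio. We also borrow their device of dividing by the soliton potential.

Their cut-off functions are functions of $f$, which in our setting may be bounded. We cut off with the K\"ahler potential $u$ instead. The identities $\Delta_gu=2n$ and $g(\nabla f,\nabla u)=2f$ then yield both the moment bounds and the decay of the cut-off error. This step is related to the volume estimate of Cao-Zhou \cite{CZ}. In the non-gradient cases there is no such weighted measure, and we use pointwise maximum principles. The rescaling argument for Theorem \ref{thmA}(c) is in the spirit of B\'enilan-Crandall \cite{BC}.

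\section{Preliminaries}

\subsection{Conventions}
We write $\Delta_\omega=\tr_\omega\ddb=\frac12\Delta_g$ and $\LX=\Delta_\omega-\frac12X$. Gradients and norms are taken with respect to $g$. If $X=\nabla f$, then $JX$ is Killing, $\frac12\Lie_X\omega=\ddb f$, and
\[
\dv_g(e^{-f}\nabla v)=2e^{-f}\LX v .
\]

The $L^2$-maximum principle will be used in the following form.

\begin{lemma}\label{cacc}
Let $v$ and $G$ be smooth functions on an open set with $\dv_g(e^{-G}\nabla v)\geq0$. Let $\eta$ be a Lipschitz function such that $\eta v_+$ vanishes on the boundary of this set and outside a compact subset of its closure. Then
\[
\int\eta^2|\nabla v_+|^2e^{-G}\omega^n\leq4\int v_+^2|\nabla\eta|^2e^{-G}\omega^n .
\]
\end{lemma}

\begin{proof}
Multiply the inequality by $\eta^2v_+$, integrate by parts, and apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Fano cones}\label{sec-cones}
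Let $Y\subseteq\C^N$ be a normal affine variety of dimension $n$ that is invariant under the flow of
\[
X=\sum_jw_j(x_j\partial_{x_j}+y_j\partial_{y_j}),\qquad w_j>0 .
\]
If $Y$ has klt singularities, then $(Y,X)$ is a \emph{Fano cone}. Its \emph{apex} is the origin. We write $Y^\circ$ for the regular locus with the apex removed; this is a connected manifold. Define $r$ by $\sum|z_j|^2r^{-2w_j}=1$, so that $X\cdot r=r$.

A multiple $qK_Y$ is trivialised by a homogeneous section $\Omega$. The volume form $dV=|\Omega|^{2/q}$ on $Y^\circ$ has pluriharmonic logarithmic density and satisfies
\begin{equation}\label{dV}
\Lie_{JX}dV=0,\qquad\Lie_XdV=2A\,dV
\end{equation}
for a constant $A$, the \emph{log discrepancy}. For $Y=\C^n$, the form $dV$ is a multiple of Lebesgue measure and $A=\sum w_j$.

\begin{definition}\label{def-shrinker}
A \emph{shrinker on $(Y,X)$} is a shrinking gradient K\"ahler-Ricci soliton $\omega$ on $Y^\circ$, with soliton vector field $X=\nabla f$, such that $f-\log(\omega^n/dV)$ is bounded on $\{r\leq R\}\cap Y^\circ$ for every $R$. We say that $f$ is \emph{proper} if $f\to+\infty$ as $r\to\infty$.
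\end{definition}

The boundedness condition says that $\omega$ has a locally bounded potential. It is automatic if $Y$ is smooth and $\omega$ is a smooth K\"ahler metric on all of $Y$.

\section{Set-up of the complex Monge-Amp\`ere equation}

In this section, $N$ is a connected complex manifold of dimension $n$, and $\omega$ is a shrinking gradient K\"ahler-Ricci soliton on $N$ with $X=\nabla f$. We assume that $N$ carries a volume form $dV$ that has pluriharmonic logarithmic density and satisfies \eqref{dV}. Set
\[
\Phi:=\log\frac{\omega^n}{dV},\qquad u:=f-\Phi .
\]

\begin{prop}\label{setup}
After adding a constant to $f$, we have
\begin{equation}\label{cma}
\omega=\ddb u,\qquad f=\tfrac12X\cdot u,\qquad\omega^n=e^{f-u}\,dV .
\end{equation}
Moreover,
\begin{equation}\label{drift}
\LX\Phi=A-n,\qquad\LX f=A-f,
\end{equation}
and for all functions $\eta$ and $\chi$ of one variable,
\begin{equation}\label{div}
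\dv_g\big(\eta(u)\chi(f)\nabla u\big)=2\eta(u)\big(n\chi(f)+f\chi'(f)\big)+\eta'(u)\chi(f)|\nabla u|^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $\rho_\omega=-\ddb\Phi$, the soliton equation gives $\omega=\ddb u$. The field $JX$ preserves $f$, $\omega$ and $dV$, hence also $u$. Therefore $\omega\lrcorner JX=-d(\frac12X\cdot u)$. As $\omega\lrcorner JX=-df$, the difference $f-\frac12X\cdot u$ is constant. Adding a constant to $f$ does not change $X\cdot u$, so we may arrange \eqref{cma}.

Differentiating $\omega^n=e^\Phi dV$ along $\frac12X$ gives $\Delta_\omega f=\frac12X\cdot\Phi+A$. Together with $\Delta_\omega u=n$, this yields \eqref{drift}. Finally, \eqref{div} follows from $\Delta_gu=2n$ and $g(\nabla f,\nabla u)=X\cdot u=2f$.
\end{proof}

We keep the normalisation \eqref{cma} from now on.

\begin{lemma}\label{balance}
Suppose that the flow of $X$ identifies $N$ with a product $S\times\R$, and that $\int_N(1+|f|)e^{-f}\omega^n<\infty$. Then
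\[
\int_N(f-A)e^{-f}\omega^n=0 .
\]
\end{lemma}

\begin{proof}
Choose the coordinate $t$ on $\R$ so that $\frac12X=\partial_t$. Then $e^{-f}\omega^n=e^{-u}dV=e^{At-u}\,dt\,dV_S$ for a measure $dV_S$ on $S$. For almost every point of $S$, the function $e^{At-u}$ and its $t$-derivative $(A-f)e^{At-u}$ are integrable over $\R$. The integral of the derivative is then zero.
\end{proof}

\section{A posteriori estimates on Fano cones}

Throughout this section, $\omega$ is a shrinker on $(Y,X)$ as in Theorem \ref{thmB}, and $N=Y^\circ$. A set is called \emph{bounded} if $r$ is bounded on it.

\subsection{Initial rough bounds}

\begin{lemma}\label{rough}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $f$ is positive, and is bounded on bounded sets.
\item $u\geq-C$ and $\Phi\leq f+C$ for some $C>0$.
\item There exists $c>0$ such that $\{f<c\}$ is bounded, and $u\to+\infty$ as $r\to\infty$.
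\end{enumerate}
\end{lemma}

\begin{proof}
Parametrise an orbit of $\frac12X$ by $t=\log r^2$. Then $\partial_tu=f$ and $\partial_tf=\frac12|X|^2>0$. So $u$ is strictly convex in $t$, and it is bounded as $t\to-\infty$. Hence $u$ is increasing and $0<f(t)\leq u(t+1)-u(t)$. This proves (i). It also shows that $\inf u=\inf_{\{r\leq1\}}u$, which gives (ii).

If $Y$ is smooth away from the apex, then $\{r=1\}$ is a compact subset of $Y^\circ$, so $f\geq c>0$ there and hence on $\{r\geq1\}$. If $f$ is proper, then $f\geq1$ outside a bounded set. In both cases, integrating $\partial_tu=f$ proves (iii).
\end{proof}

The next lemma is standard. It lets us integrate by parts across $\Sigma:=Y\setminus Y^\circ$.

\begin{lemma}\label{cutoff}
Let $K\subset Y^\circ$ be bounded. Then $\int_K(1+|\nabla u|^2)\,\omega^n<\infty$. Moreover, there are locally Lipschitz functions $0\leq\zeta_j\leq1$ on a bounded neighbourhood of $K$, each vanishing near $\Sigma$, such that $\zeta_j\to1$ pointwise and $\int_K|\nabla\zeta_j|^2\omega^n\to0$.
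\end{lemma}

\begin{proof}
On a resolution of $Y$, the function $u$ extends to a locally bounded plurisubharmonic function. By the Chern-Levine-Nirenberg inequality \cite[Chapter III, \S3]{Dem}, the measure $\ddb v\wedge\omega^{n-1}$ has locally finite mass for every plurisubharmonic $v\not\equiv-\infty$. Taking $v=u$ and $v=(u+C)^2$ gives the first assertion.

Next, let $h_1,\dots,h_k$ be polynomials that cut out $\Sigma$ in $Y$. Set $\tau=\log\sum|h_l|^2-C'$, with $C'$ so large that $\tau\leq-1$ near the closure of $K$. The function $v=-\log(-\tau)$ is plurisubharmonic, tends to $-\infty$ along $\Sigma$, and satisfies $\ddb v\geq i\partial v\wedge\bar\partial v$. Hence $\int_K|\nabla v|^2\omega^n<\infty$, and we may take $\zeta_j=\min\{1,(v+j+1)_+\}$.
\end{proof}

\subsection{Bounds on moments}
For $R>0$, let $\eta_R:\R\to[0,1]$ equal $1$ on $(-\infty,R]$, equal $0$ on $[2R,\infty)$, and be affine in between. By Lemma \ref{rough}(iii), $\eta_R(u)$ has bounded support.

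Multiply \eqref{div} by $\zeta_j$ and integrate. The term containing $g(\nabla\zeta_j,\nabla u)$ tends to zero by Lemma \ref{cutoff} and the Cauchy-Schwarz inequality. Thus, for every $\chi\in C^1([0,\infty))$,
\begin{equation}\label{flux}
\int\eta_R(u)\big(n\chi(f)+f\chi'(f)\big)\,\omega^n=\frac1{2R}\int_{\{R<u<2R\}}\chi(f)|\nabla u|^2\,\omega^n .
\end{equation}
The sign of the right-hand side takes the place of completeness.

\begin{prop}\label{moments}
The pushforward of $\omega^n$ under $f$ has the form $\vartheta(a)\,a^{n-1}da$ on $(0,\infty)$, where $\vartheta$ is non-increasing. If $f$ is proper, then $\vartheta$ is constant. In all cases,
\begin{equation}\label{capacity}
\int e^{-f/2}\omega^n<\infty\qquad\text{and}\qquad\lim_{R\to\infty}\int|\nabla\eta_R(u)|^2e^{-f/2}\omega^n=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\nu_R$ be the pushforward of the finite measure $\eta_R(u)\omega^n$ under $f$. Given $0\leq\psi\in C_c^\infty((0,\infty))$, apply \eqref{flux} to $\chi(a)=a^{-n}\psi(a)$. This gives
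\[
\int\psi'(a)\,a^{1-n}\,d\nu_R(a)\geq0 .
\]
Hence $\nu_R=\vartheta_R(a)a^{n-1}da$ with $\vartheta_R$ non-increasing. For $0<a\leq c$, it follows that
\[
\frac{a^n}{n}\,\vartheta_R(a)\leq\nu_R((0,a))\leq\int_{\{f<c\}}\omega^n .
\]
The right-hand side is finite by Lemmas \ref{rough}(iii) and \ref{cutoff}. So $\vartheta_R$ increases, as $R\to\infty$, to a finite non-increasing function $\vartheta$. If $f$ is proper, then $\chi(f)$ has bounded support, the right-hand side of \eqref{flux} vanishes for large $R$, and $\vartheta$ is constant.

Since $\vartheta$ is bounded on $[c,\infty)$, we get $\int e^{-f/2}\omega^n<\infty$. Finally, take $\chi(a)=e^{-a/2}$ in \eqref{flux}. As $f\chi'(f)\leq0$, we find
\[
\int|\nabla\eta_R(u)|^2e^{-f/2}\omega^n\leq\frac{2n}{R}\int e^{-f/2}\omega^n . \qedhere
\]
\end{proof}

\subsection{The ratio of the volume forms}

\begin{prop}\label{liouville}
If $A\geq n$, then $\Phi$ is constant.
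\end{prop}

\begin{proof}
Fix $k\in\R$ and let $v=\Phi-k$. By \eqref{drift}, $\dv_g(e^{-f}\nabla v)\geq0$. By Lemma \ref{rough}(ii), $v_+^2e^{-f}\leq C_ke^{-f/2}$. Apply Lemma \ref{cacc} with $\eta=\zeta_j\eta_R(u)$ and let $j\to\infty$. This gives
\[
\int\eta_R(u)^2|\nabla v_+|^2e^{-f}\omega^n\leq8C_k\int|\nabla\eta_R(u)|^2e^{-f/2}\omega^n .
\]
The right-hand side tends to zero by \eqref{capacity}. So $(\Phi-k)_+$ is constant on the connected manifold $Y^\circ$. As $k$ is arbitrary, $\Phi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $A\geq n$. Then $\Phi$ is constant, so $A=n$ by \eqref{drift} and $\rho_\omega=0$. The soliton equation becomes $\operatorname{Hess}_gf=g$. Also $f-u$ is constant, so $|X|^2=X\cdot f=X\cdot u=2f$. Hence $g$ is a cone metric with radial function $\sqrt{2f}$ and radial vector field $X$. This proves (a) and (b).

If $f$ is proper, then $\vartheta$ is a positive constant. Lemma \ref{balance} gives $\int_0^\infty(a-A)a^{n-1}e^{-a}da=0$, that is, $A=n$.
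\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(a)]
If $\omega$ is gradient, then $JX$ is Killing, so $\omega$ is invariant under $z\mapsto e^{i\theta}z$. Conversely, if $\omega$ is invariant, then the average $\hat u$ of $u$ over this circle action is a potential for $\omega$, and $X=\nabla(\frac12X\cdot\hat u)$.

Thus $\omega$ is a shrinker on $(\C^n,X)$, and $A=n$. By Proposition \ref{liouville}, $\det(u_{j\bar k})$ is constant. By \eqref{entire}, the function $u-u(0)$ is then homogeneous of degree two. Being smooth at the origin, it is a quadratic form.
\end{proof}

\begin{remark}\label{football}
Let $0<\lambda<1$ and $\Theta(y)=e^{\lambda y}\int_0^y(1-s)e^{-\lambda s}ds$. This function has a simple zero $b>1$ and is positive on $(0,b)$. Let $m:\R\to(0,b)$ solve $m'=\Theta(m)$. Since $\Theta'=\lambda\Theta+1-y$, the form $m'(\log|z|^2)\,|z|^{-2}\,i\,dz\wedge d\bar z$ extends to a shrinking gradient K\"ahler-Ricci soliton on $\C$ with $X=\lambda\,x\cdot D$ and bounded potential $\lambda m$. Products of these well-known metrics give incomplete shrinkers on $\C^n$ with arbitrary weights $w_j\in(0,1)$.
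\end{remark}

\section{Completeness on line bundles}

In this section we prove Theorem \ref{thmC}. Let $\omega$ be as in that theorem, and identify $B$ with the zero section of $M$.

\subsection{The soliton vector field}
Choose a hermitian metric on $L^{-1}$ such that, with $\sigma=\log|\cdot|^2$, the form $F=\ddb\sigma$ is the pullback of a K\"ahler form on $B$. The canonical bundle of $M$ is $\mathbb Q$-linearly equivalent to the pullback of $-(p-1)L$. A power of the tautological section therefore defines a pluricanonical form on $M$ that vanishes only along $B$. The associated volume form $dV$ on $N=M\setminus B$ is $e^{(p-1)\sigma}$ times a smooth volume form on $M$. It satisfies \eqref{dV} with $A=\lambda p$.

Proposition \ref{setup} now applies, and $u-(p-1)\sigma$ is smooth on $M$. The function
\[
m:=\tfrac12X_0\cdot u=f/\lambda
\]
is smooth on $M$, equals $p-1$ on $B$, and increases strictly along the orbits of $X_0$ in $N$. In particular, $m\geq c$ on $\{\sigma\geq0\}$ for some $c>p-1$, and $u\to+\infty$ as $\sigma\to+\infty$.

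It follows that $\eta_R(u)\chi(m)$ has compact support in $N$ whenever $\chi$ vanishes near $p-1$. For such $\chi$, integrating \eqref{div} gives \eqref{flux} with $m$ in place of $f$. We may then repeat the proof of Proposition \ref{moments}, with the following conclusions. The pushforward of $\omega^n$ under $m$ is $\vartheta(a)a^{n-1}da$ on $(p-1,\infty)$, where $\vartheta$ is non-increasing, and $\vartheta$ is constant if $m$ is proper. Choosing $\chi\geq0$ with $\chi(a)=e^{-\lambda a/2}$ for $a\geq p$, we also get
\begin{equation}\label{capacity2}
\lim_{R\to\infty}\int_{\{m\geq p\}}|\nabla\eta_R(u)|^2e^{-f/2}\omega^n=0 .
\end{equation}

For small $\epsilon>0$, the set $\{m<p-1+\epsilon\}$ is a disc bundle over $B$ whose fibres have area $2\pi\epsilon$. Moreover $[\omega|_B]=(p-1)[F]$. Hence
\begin{equation}\label{theta0}
\lim_{a\downarrow p-1}\vartheta(a)=\vartheta_0:=2\pi n\int_BF^{n-1}.
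\end{equation}

\begin{prop}\label{lambda}
We have $\lambda\leq\lambda_*$, with equality if and only if $\vartheta\equiv\vartheta_0$.
\end{prop}

\begin{proof}
Lemma \ref{balance} gives $\int_{p-1}^\infty(a-p)\vartheta(a)a^{n-1}e^{-\lambda a}da=0$. This forces $\vartheta(p)>0$, and
\[
\vartheta(p)I(\lambda)=\int_{p-1}^\infty(a-p)\big(\vartheta(p)-\vartheta(a)\big)a^{n-1}e^{-\lambda a}\,da\geq0,
\]
with equality exactly when $\vartheta$ is constant. The function $e^{\lambda p}I(\lambda)$ is strictly decreasing, positive for small $\lambda$, and negative for large $\lambda$. The result follows.
\end{proof}

\subsection{Properness of the soliton potential}
We use the following facts on a compact K\"ahler manifold $(\overline M,\theta)$. Let $\varphi$ be a $\theta$-plurisubharmonic function. Its non-pluripolar Monge-Amp\`ere measure has mass at most $\int\theta^n$. Suppose that equality holds. Then the Lelong numbers of $\varphi$ vanish \cite[Corollary 1.8]{GZ}, so $e^{-\varphi}\in L^q$ for all $q<\infty$ \cite{Sko}. If in addition this measure has an $L^2$ density, then $\varphi$ is bounded. Indeed, a bounded function with the same measure exists by \cite{Kol}, and the two differ by a constant by \cite{Din}.

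\begin{prop}\label{proper}
If $\vartheta\equiv\vartheta_0$, then $m$ is proper.
\end{prop}

\begin{proof}
Fix $a\geq p+1$. Let $\overline M$ be the $\mathbb P^1$-bundle that compactifies $M$, and set
\[
\psi=(p-1)\sigma+(a-p+1)\log(1+e^\sigma).
\]
The form $\ddb\psi$ on $N$ extends to a K\"ahler form $\theta$ on $\overline M$, and
\[
\int_{\overline M}\theta^n=\vartheta_0\int_{p-1}^ay^{n-1}dy=\int_{\{m<a\}}\omega^n .
\]
Since $a\geq p+1$, comparing the two sides as $\sigma\to\pm\infty$ shows that $e^{-\psi}dV\leq C\theta^n$.

For $z\in N$, define
\[
v(z)=\inf_{\tau\geq0}\big(u(e^{-\tau/2}z)+a\tau\big).
\]
This is finite because $a>p-1$. As $u$ is invariant under rotation of the fibres, $v$ is plurisubharmonic by Kiselman's minimum principle \cite{Kis}. We have $v\leq u$, and by convexity of $u$ along orbits, $v=u$ on $\{m\leq a\}$. Taking $\tau=\sigma(z)$ shows that $v\leq a\sigma+C$ on $\{\sigma\geq0\}$. So $\varphi=v-\psi$ is bounded above and extends to a $\theta$-plurisubharmonic function on $\overline M$.

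On the open set $\{m<a\}\cap N$, the Monge-Amp\`ere measure of $\varphi$ is $\omega^n$. This set already carries the mass $\int\theta^n$. Hence $\varphi$ has full mass, and by \eqref{cma} its measure is
\[
\mathbf 1_{\{m<a\}}\,e^{\lambda m-v}dV\leq Ce^{-\varphi}\theta^n .
\]
By the facts recalled above, $\varphi$ is bounded. Thus $u\geq v\geq a\sigma-C_a$ on $\{\sigma\geq0\}$. By convexity along orbits, on $\{\sigma>0\}$ we have
\[
m\geq\frac{u-\max_{\{\sigma=0\}}u}{\sigma}\geq a-\frac{C_a'}{\sigma}.
\]
As $a$ is arbitrary, $m\to+\infty$ uniformly as $\sigma\to+\infty$.
\end{proof}

\subsection{A gradient estimate}

\begin{prop}\label{complete}
If $m$ is proper, then $\omega$ is complete.
\end{prop}

\begin{proof}
Let $\phi_s$ be the flow of $\frac12X$. For $h>0$, set $u_h=u\circ\phi_{-h}$ and
\[
w=u_h-u+hf=\int_0^h(f-f\circ\phi_{-s})\,ds .
\]
Since $f$ is positive and increases along the flow, $0\leq w\leq hf$. Pulling back \eqref{cma} gives $(\ddb u_h)^n=e^{\frac12X\cdot u_h-u_h-Ah}dV$. The inequality $y-1\geq\log y$, applied to the eigenvalues of $\ddb u_h$ with respect to $\omega$, then yields
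\[
\Delta_\omega(u_h-u)\geq\tfrac12X\cdot(u_h-u)-(u_h-u)-Ah .
\]
Put $\tilde f=f-A$. By \eqref{drift}, we conclude that
\[
(\LX+1)w\geq0,\qquad(\LX+1)\tilde f=0 .
\]
On $\{\tilde f\geq1\}$, the quotient $w/\tilde f$ is therefore bounded and satisfies
\[
\dv_g\big(\tilde f^2e^{-f}\nabla(w/\tilde f)\big)\geq0 .
\]

Let $C_0$ be the maximum of $|X|^2$ on the compact set $\{\tilde f\leq1\}$. Then $w\leq C_0h^2/4$ on $\{\tilde f=1\}$. Apply Lemma \ref{cacc} on $\{\tilde f>1\}$ to $v=w/\tilde f-C_0h^2/4$, with $\eta=\eta_R(u)$ and $e^{-G}=\tilde f^2e^{-f}\leq Ce^{-f/2}$. By \eqref{capacity2}, $v_+$ is locally constant. It vanishes on $\{\tilde f=1\}$, so it vanishes identically.

Now divide by $h^2$ and let $h\to0$. Since $w/h^2\to|X|^2/4$, we obtain
\[
|\nabla f|^2\leq C_0\tilde f\qquad\text{on }\{\tilde f\geq1\}.
\]
Thus $\max\{\tilde f,1\}^{1/2}$ is a proper Lipschitz function on $(M,g)$, and $g$ is complete.
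\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The inequality is Proposition \ref{lambda}. If $\lambda=\lambda_*$, then $\omega$ is complete by Propositions \ref{lambda}, \ref{proper} and \ref{complete}. If $\omega$ is complete, then $f$ is proper by \cite[Theorem 1.1]{CZ}. So $\vartheta$ is constant and $\lambda=\lambda_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Take $B=\mathbb P^{n-1}$, $L=\mathcal O(k)$ and $p=n/k$. The Feldman-Ilmanen-Knopf soliton is complete and its vector field is a positive multiple of $X_0$, hence equals $\lambda_*X_0$. By Theorem \ref{thmC}, every shrinking gradient K\"ahler-Ricci soliton with this vector field is complete. Now apply \cite[Corollary B]{CD}.
\end{proof}

\section{Non-gradient entire solutions}

In this section, $u$ is any entire self-shrinking solution, $X=x\cdot D$, and
\[
\Phi=\log\det(u_{j\bar k})=\tfrac12X\cdot u-u .
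\]
Differentiating gives $\Phi_{j\bar k}=\frac12X\cdot u_{j\bar k}$. Taking the trace, we find
\begin{equation}\label{nongrad}
\LX\Phi=0,\qquad\LX u=n-\tfrac12X\cdot u=n-\Phi-u .
\end{equation}
As in \cite{CCY,Wang}, it suffices to show that $\Phi$ attains its maximum. The strong maximum principle then shows that $\Phi$ is constant, and $u$ is quadratic as in the proof of Theorem \ref{thmA}(a).

\subsection{A local upper bound}
For $t<0$, the function $U(x,t)=-t\,u(x/\sqrt{-t})$ solves
\begin{equation}\label{flow}
\partial_tU=\log\det(U_{j\bar k}),\qquad\text{with}\quad\partial_tU(\cdot,-1)=\Phi .
\end{equation}

\begin{lemma}\label{barrier}
For all $x\in\C^n$, $\delta>0$ and $t_0<t_0+\tau<0$,
\[
U(x,t_0+\tau)\leq\sup_{B_\delta(x)}U(\cdot,t_0)+n\tau\log\frac{(n+1)\tau}{\delta^2}.
\]
\end{lemma}

\begin{proof}
On $B_\delta(x)$, the K\"ahler-Einstein potential
\[
b(y)=-(n+1)\log\Big(1-\frac{|y-x|^2}{\delta^2}\Big)+n\log\frac{n+1}{\delta^2}
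\]
satisfies $\det(b_{j\bar k})=e^b$. Hence, with $s=t-t_0$,
\[
\Psi=\sup_{B_\delta(x)}U(\cdot,t_0)+sb+ns(\log s-1)
\]
solves the equation in \eqref{flow}. Let $\epsilon>0$, and suppose that $U-\Psi-\epsilon s$ is positive somewhere on $B_\delta(x)\times(t_0,t_0+\tau]$. The function $b$ is bounded below and tends to $+\infty$ at the boundary, so a positive maximum is attained at a point with $s>0$. At this point $(U_{j\bar k})\leq(\Psi_{j\bar k})$ and $\partial_tU\geq\partial_t\Psi+\epsilon$, contradicting \eqref{flow}. So $U\leq\Psi$, and we evaluate at $y=x$.
\end{proof}

\subsection{Convex solutions}

\begin{proof}[Proof of Theorem \ref{thmA}(b)]
Let $\ell(x)=Du(0)\cdot x$ and $W=u-u(0)-\ell\geq0$. Then
\begin{equation}\label{PhiW}
\Phi=\tfrac12X\cdot W-W-\tfrac12\ell-u(0).
\end{equation}
By elliptic regularity, $u$ is real analytic. The convex set $Z=\{W=0\}$ therefore contains the line through the origin and any of its points, so it is a real linear subspace. By convexity, $W$ is invariant under translation by $Z$. The same then holds for $\Phi=\log\det(W_{j\bar k})$, and by \eqref{PhiW} for $\ell$. On $\C^n/Z$, the function $W$ grows at least linearly. In particular, $|\ell|\leq C(W+1)$.

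We claim that for every $\epsilon>0$,
\begin{equation}\label{small}
\Phi\leq\epsilon W+C_\epsilon .
\end{equation}
Fix $\kappa\in(1,\frac54]$ and put $\beta=(\kappa-1)^2$. Lemma \ref{barrier}, with $\delta=1$, $t_0=-1$ and $t_0+\tau=-\kappa^{-2}$, gives
\[
\kappa^{-2}u(\kappa x)\leq\sup_{B_1(x)}u+C .
\]
By convexity, $\sup_{B_1(x)}W\leq W((1+\beta)x)+C_\kappa$. Therefore
\[
W(\kappa x)\leq\kappa^2W((1+\beta)x)+\kappa(\kappa-1)\ell(x)+C_\kappa .
\]
Let $Q=(W(\kappa x)-W(x))/(\kappa-1)$. Convexity also gives $X\cdot W(x)\leq Q$ and $W((1+\beta)x)\leq W(x)+\beta Q$. Substituting and dividing by $\kappa-1$, we find
\[
\big(1-\kappa^2(\kappa-1)\big)Q\leq(\kappa+1)W(x)+\kappa\ell(x)+C_\kappa .
\]
Since $|\ell|\leq C(W+1)$, choosing $\kappa$ close to $1$ yields $X\cdot W\leq2W+\ell+\epsilon W+C_\epsilon$. With \eqref{PhiW}, this proves \eqref{small}.

By \eqref{small}, the function $\Phi-\epsilon W$ attains its maximum for every $\epsilon>0$. At a maximum point, \eqref{nongrad} and the convexity inequality $X\cdot W\geq W$ give
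\[
0\geq\LX(\Phi-\epsilon W)=\epsilon\big(\tfrac12X\cdot W-n\big)\geq\epsilon\big(\tfrac12W-n\big).
\]
So the maximum points lie in $\{W\leq2n\}$, which is compact modulo $Z$. Letting $\epsilon\to0$, we see that $\Phi$ attains its maximum.
\end{proof}

\subsection{Solutions that tend to infinity}

\begin{proof}[Proof of Theorem \ref{thmA}(c)]
Let $J\subset(-\infty,0)$ be a compact interval. By hypothesis, $U(x,t)\to+\infty$ as $|x|\to\infty$, uniformly for $t\in J$. Also, for every $\epsilon>0$ we have $|DU|\leq e^{\epsilon U+C_\epsilon}$ on $\C^n\times J$. Consequently $U(\cdot,t)\leq U(x,t)+1$ on the ball about $x$ of radius
\[
\delta=\exp\big(-\epsilon(U(x,t)+1)-C_\epsilon\big).
\]
Apply Lemma \ref{barrier} with this radius. After renaming $\epsilon$, we obtain
\begin{equation}\label{later}
U(x,t')\leq(1+\epsilon)U(x,t)+C_{\epsilon,J}\qquad\text{for $t\leq t'$ in $J$.}
\end{equation}

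We use this to bound $\Phi$ from above. Fix $T>1$. Take $\kappa<1$ so close to $1$ that $t'=-T+(t+T)/\kappa$ is negative for all $t\in[-T,-1]$. The function
\[
V(x,t)=\kappa\,U(x,t')+(1-\kappa)\,T\min u+n(t+T)\log\kappa
\]
solves the equation in \eqref{flow}, and $V\leq U$ at $t=-T$. Choosing $\epsilon$ in \eqref{later} with $\kappa(1+\epsilon)<1$, we see that $V-U\to-\infty$ as $|x|\to\infty$, uniformly in $t$. The maximum principle, applied as in Lemma \ref{barrier}, gives $V\leq U$ on $\C^n\times[-T,-1]$.

For $\kappa=1$ we have $V=U$. Hence $\partial_\kappa V\geq0$ at $\kappa=1$ and $t=-1$, that is,
\[
u-(T-1)\Phi-T\min u+n(T-1)\geq0 .
\]
Dividing by $T$ and letting $T\to\infty$ gives $\Phi\leq n-\min u$.

It follows that, for $0<\epsilon<1$, the function $\Phi-\epsilon u$ attains its maximum at some point $x_\epsilon$. By \eqref{nongrad}, $\Phi+u\leq n$ at $x_\epsilon$. Also $\Phi-\epsilon u\geq\Phi(0)-\epsilon u(0)$ there. Subtracting,
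\[
(1+\epsilon)\,u(x_\epsilon)\leq n-\Phi(0)+\epsilon u(0).
\]
So the points $x_\epsilon$ stay in a compact set. Any limit point as $\epsilon\to0$ is a maximum point of $\Phi$.
\end{proof}

\end{document}
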